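\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{question}[definition]{Question}
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\numberwithin{equation}{section}

\newcommand{\pres}[2]{\left\langle #1 \mid #2 \right\rangle}
\newcommand{\blk}[1]{\langle #1\rangle}
\newcommand{\fcrs}{{\normalfont\scshape fcrs}}
\newcommand{\fdt}{{\normalfont\scshape fdt}}

\begin{document}

\title[Rewriting systems for one-relation monoids]{On finite complete rewriting systems for one-relation monoids and free products}
\author{Claude}
\date{Autonomous unpublished manuscript}


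\begin{abstract}
It is a long-standing problem whether every one-relation monoid $\pres{A}{u=v}$ admits a finite complete rewriting system. The first main result gives a positive answer unless every letter of the relation occurs strictly more often on one and the same side. In particular, it settles the problem for all homogeneous (length-preserving) relations. The answer is also positive whenever each element is represented by only finitely many words. The systems are constructed effectively and have left-hand sides of length two. We then show that two homogeneous relations can already rule out such a system. The second main result is that admitting a finite complete rewriting system does not pass from a free product of monoids to its factors: there is a homogeneous monoid that admits no such system, but whose free product with a free group of rank two does.
\end{abstract}

\maketitle

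\section{Introduction}
\label{sec:intro}

A finite complete rewriting system equips a monoid with a regular language of unique normal forms and a simple procedure for computing them. Many familiar monoids defined by homogeneous (length-preserving) relations have such systems, among them the plactic monoids and the positive braid monoids, though often only after the generating set has been enlarged. Cain, Gray and Malheiro \cite{cgm} asked how far this extends to homogeneous monoids in general. Following them, we call a monoid
\begin{itemize}
\item \fcrs\ if it is presented by a finite complete rewriting system over some finite generating set;
\item \fdt\ if it has finite derivation type, a homotopical condition implied by \fcrs\ \cite{squier}.
\end{itemize}
They showed that homogeneous monoids realize every consistent combination of \fcrs, \fdt, automaticity, biautomaticity, and their negations. Their non-\fcrs\ examples have at least three defining relations. For a single relation, one meets a central open problem of the subject.

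\begin{question}
\label{q:main}
Is every one-relation monoid $\pres{A}{u=v}$ \fcrs?
\end{question}

See \cite[Open Problem~1.1]{cm1}, \cite[\S~1]{gs} and \cite[\S~5.6]{kfoury} for this question, and \cite{nb} for a survey of one-relation monoids. The standard necessary conditions are known to hold: every one-relation monoid is \fdt\ by a theorem of Kobayashi \cite{kobayashi}, and is of type $\mathrm{FP}_\infty$ by a theorem of Gray and Steinberg \cite{gs}. Complete systems themselves have been harder to find. If $|u|\geq|v|$ and $u$ does not overlap itself, the rule $u\to v$ is already complete. Pedersen \cite{pedersen} studied completion with added generators, and Cain and Maltcev \cite{cm1,cm2} treated the relations $w=b$ in which $w\in a\{a,b\}^*b$ is a product of at most six powers of letters. For recent progress on one-relator groups, see Gray and Linton \cite{gl}.

To our knowledge, Question~\ref{q:main} has remained open even when $|u|=|v|$, although the word problem is then trivially decidable. One difficulty is that the generators have to be found as well as the rules: Kapur and Narendran \cite{kn} showed that $\pres{a,b}{aba=bab}$ has no finite complete rewriting system over $\{a,b\}$.

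We settle the homogeneous case as part of a wider result. Say that $u$ \emph{dominates} $v$ if every letter that occurs in $uv$ occurs strictly more often in $u$ than in $v$. Say that a presentation has \emph{finite classes} if each element of the monoid is represented by only finitely many words.

\begin{theorem}
\label{thm:main}
Let $M=\pres{A}{u=v}$, where $A$ is finite. Suppose that neither of $u$, $v$ dominates the other, or that the presentation has finite classes. Then $M$ is presented by a finite complete rewriting system in which every left-hand side has length two. Such a system can be computed from the presentation. In particular, every homogeneous one-relation monoid is \fcrs.
\end{theorem}

No assumption is made on cancellativity or on the overlaps of $u$ and $v$. The first hypothesis allows infinite classes, as the relation $b^2ab^2=a$ shows. We do not answer Question~\ref{q:main} in full: the case that remains is shown in Table~\ref{tab:summary}. The restriction to one relation cannot be relaxed, for we give a homogeneous monoid with two relations that is not even \fdt.

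\begin{table}[t]
\centering
\small
\begin{tabular}{lcl}
\toprule
Defining relations & Always \fcrs? & See \\
\midrule
$u=v$, with $|u|=|v|$ & Y & Theorem~\ref{thm:main}\\
$u=v$, each side has more of some letter & Y & Theorem~\ref{thm:main}\\
$u=v$, with $|u|_x=|v|_x>0$ for some letter $x$ & Y & Theorem~\ref{thm:main}\\
$u=v$, one side dominates, finite classes & Y & Theorem~\ref{thm:main}\\
$u=v$, one side dominates, some class infinite & ? & Question~\ref{q:main}\\
\midrule
Two homogeneous relations & N & Proposition~\ref{prop:two}\\
\bottomrule
\end{tabular}
\medskip
\caption{Existence of finite complete rewriting systems for monoids with one or two defining relations.}
\label{tab:summary}
\end{table}

Our second result concerns free products, which are the main tool for combining examples in \cite{cgm}. A free product of two monoids is \fdt\ exactly when both factors are \cite{otto}. The same holds for \fcrs\ if the factors have no non-trivial left- or right-invertible elements \cite{pw2}. Whether \fcrs\ passes to free factors of groups is an open problem, linked by Pride and Wang \cite{pw1} to the corresponding problem for subgroups of finite index; see \cite[\S~1]{gl}. We show that for monoids it does not.

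\begin{theorem}
\label{thm:free}
There is a finitely presented homogeneous monoid $N$ such that $N$ is not \fcrs\ but $N*F_2$ is \fcrs, where $F_2$ is the free group of rank two.
\end{theorem}

The monoid $N$ is one that Katsura and Kobayashi \cite{kk} proved to be non-\fcrs. What is new is the rewriting system for $N*F_2$.

The proof of Theorem~\ref{thm:main} starts from two classical ideas. One is Adian's decomposition of a word into maximal prefixes of $u$ and $v$, which underlies his algorithm for left divisibility \cite{adian76}. The other is the device of Adian and Oganesian \cite{ao} for dealing with a common prefix of length $k$ by reading words through windows of length $k+1$. Our main observation is that these decompositions yield unique normal forms that can be recognized locally, once the pieces are taken as generators. This resembles greedy normalization in Garside theory (see \cite{dg}), but our pieces need not form a Garside family.

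Section~\ref{sec:prelim} fixes notation and proves a cancellation lemma. Section~\ref{sec:normal} constructs the normal forms, and already gives the theorem for homogeneous relations whose sides begin with different letters (Example~\ref{eg:basic}). Section~\ref{sec:system} builds the rewriting system in general. Section~\ref{sec:more} contains the two-relation example and the proof of Theorem~\ref{thm:free}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Words and rewriting systems}

We write $\varepsilon$ for the empty word, $|w|$ for the length of $w$, and $|w|_x$ for the number of occurrences of the letter $x$ in $w$. Equality of words is written $w=w'$, and equality in a monoid $M$ is written $w=_Mw'$. The \emph{offset} of an occurrence of a factor in a word is the number of letters that precede it.

A rewriting system is \emph{noetherian} if it has no infinite reduction, and \emph{complete} if it is noetherian and confluent. A noetherian system is complete if and only if its critical pairs resolve; see \cite{book}. We also use the following standard criterion. Suppose that $B$ generates $M$, that all rules of a noetherian system over $B$ hold in $M$, and that distinct irreducible words represent distinct elements of $M$. Then any two words equal in $M$ reduce to the same irreducible word, so the system is complete and presents $M$.

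\subsection{Weights}
\label{subsec:weights}

Until the end of Section~\ref{sec:system}, let $M=\pres{A}{u=v}$ satisfy one of the hypotheses of Theorem~\ref{thm:main}. We assume $u\neq v$, since otherwise $M$ is free.

Call the relation \emph{balanced} if neither side dominates the other. In this case we fix a homomorphism $\omega$ from $A^*$ to the non-negative integers under addition such that
\[
\omega(u)=\omega(v)>0.
\]
To find one, put $d_x=|u|_x-|v|_x$. If $d_x=0$ for some letter $x$ of $uv$, let $\omega$ count the occurrences of $x$. Otherwise there are letters $x,y$ with $d_x>0>d_y$, and we put $\omega(x)=-d_y$, $\omega(y)=d_x$, and $\omega=0$ on the other letters. For a homogeneous relation we may simply take $\omega$ to be the length.

A word is \emph{heavy} if its weight is positive, and \emph{light} otherwise. For a heavy word $w$, let $h(w)$ be its shortest heavy prefix. Since $u$ and $v$ are heavy, an occurrence of either in $w$ contains the first heavy letter of $w$ or lies entirely to its right. Hence:
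\begin{itemize}
\item[(H)] Replacing an occurrence of $u$ in $w$ by $v$ replaces the suffix $h(u)$ of $h(w)$ by $h(v)$ if the occurrence contains the first heavy letter of $w$, and otherwise leaves $h(w)$ unchanged. The same holds with $u$ and $v$ interchanged.
\end{itemize}

We say that we are in the \emph{drifting case} if the relation is balanced and one of $h(u)$, $h(v)$ is a proper suffix of the other. We then name the sides so that
\[
h(v)=t,\qquad h(u)=gt,
\]
where $g$ is light and non-empty. This case does not arise when $\omega$ is the length, so a reader interested only in homogeneous relations may ignore it throughout.

\subsection{Cancellation}

Neither side of the relation is both a prefix and a suffix of the other. For suppose $u=vp=qv$ with $p,q\neq\varepsilon$. Then $v=_Mvp^n$ for all $n$, so there is an infinite class. Also $vp^n=q^nv$, so $v$ is a prefix of a power of $q$. If the relation were balanced, then $q$, and hence $v$, would be light. So neither hypothesis would hold.

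Let $P$ be the longest common prefix of $u$ and $v$. The hypotheses and conclusion of Theorem~\ref{thm:main} are invariant under reversing all words. We may therefore assume from the outset that the longest common suffix of $u$ and $v$ is at least as long as $P$. By the previous paragraph, $P$ is then neither $u$ nor $v$. Put
\[
k=|P|,\qquad m=\max\{|u|,|v|\}.
\]
Thus $u$ begins with $Pa$ and $v$ begins with $Pb$ for distinct letters $a,b$, the words $u$ and $v$ have the same last $k$ letters, and $m>k$. In the drifting case $|t|>k$, because the $|t|$-th letter of $v$ is heavy and that of $u$ is light.

The following lemma is essentially due to Adian \cite{adian66} for $k=0$, and to Adian and Oganesian \cite{ao} in general. We include a proof.

\begin{lemma}
\label{lem:cancel}
Suppose that $w=_Mw'$.
\begin{enumerate}
\item If $|w|\leq k$, then $w=w'$. Otherwise $|w'|>k$, and $w$ and $w'$ have the same first $k$ letters.
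\item If $|w|>k$ and the $(k+1)$-th letters of $w$ and $w'$ differ, then one of the words begins with $Pa$, the other begins with $Pb$, and $w=_Muz$ for some word $z$.
\item If $w=xy$ and $w'=xy'$, where $y$ and $y'$ have a common prefix of length $k$, then $y=_My'$.
\end{enumerate}
\end{lemma}

\begin{proof}
An application of the relation at offset $d$ takes a word of length greater than $k$ to another such word, and preserves the first $d+k$ letters. Call it \emph{initial} if $d=0$. Initial applications interchange the prefixes $Pa$ and $Pb$, and all others preserve the first $k+1$ letters. This proves (1) and (2).

For (3), we show by induction on $n$ that a derivation from $xy$ to $xy'$ with at most $n$ steps yields one from $y$ to $y'$ with at most $n$ steps. It suffices to treat $|x|=1$, since we can cancel one letter at a time. If no step is initial, delete the first letter throughout.

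Otherwise there are at least two initial steps, as $xy$ and $xy'$ have the same first $k+1$ letters. Take two successive ones. Up to interchanging $u$ and $v$, they lead from $uz$ to $vz$ and from $vz'$ to $uz'$, with $j\leq n-2$ steps in between. Write $u=u_0Q$ and $v=v_0Q$ with $|Q|=k$. By induction there is a derivation from $Qz$ to $Qz'$, and so from $uz$ to $uz'$, with at most $j$ steps. This shortens the derivation from $xy$ to $xy'$, and the induction hypothesis applies.
\end{proof}

\section{Normal forms}
\label{sec:normal}

\subsection{Segments}

\begin{definition}
A \emph{segment} is a word of length $k+1$, or a prefix of $u$ or $v$ of length greater than $k+1$. In the drifting case, segments of the second kind are required to be heavy.
\end{definition}

The words $u$ and $v$ are segments, and neither is a proper prefix of a segment. Every segment has length at most $m$. If two segments have the same first $k+1$ letters, one is a prefix of the other.

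For $|w|>k$, let $\sigma(w)$ be the longest prefix of $w$ that is a segment, and obtain $\partial w$ from $w$ by deleting its first $|\sigma(w)|-k$ letters. The \emph{segments of $w$} are the words
\[
\sigma_i(w)=\sigma(\partial^{i-1}w),\qquad i=1,2,\ldots,
\]
defined for as long as $|\partial^{i-1}w|>k$. Put $c_i(w)=|w|-|\partial^iw|$. Thus $\sigma_i(w)$ occurs in $w$ at offset $c_{i-1}(w)$, consecutive segments overlap in $k$ letters, and the first $i$ segments cover the first $c_i(w)+k$ letters. A word of length at most $k$ has no segments.

The \emph{rank} of a segment is its length, except that $u$ has rank $m+1$. If one segment is a proper prefix of another, it has smaller rank. The \emph{profile} $\pi(w)$ is the sequence of ranks of the segments of $w$, followed by infinitely many zeros. Profiles are ordered lexicographically.

\begin{lemma}
\label{lem:parse}
Suppose that $w$ has at least $i\geq1$ segments.
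\begin{enumerate}
\item Let $w'$ have the same first $c_i(w)+k$ letters as $w$. Then either $w$ and $w'$ have the same first $i$ segments, or, at the first index $j$ where they differ, $\sigma_j(w)$ is a proper prefix of $\sigma_j(w')$. In the latter case $\sigma_j(w')$ reaches beyond the longest common prefix of $w$ and $w'$.
\item If the first $i$ segments of $w$ lie within a prefix of $w$, they are the first $i$ segments of that prefix.
\item If $|w|\geq c_i(w)+m$, or if $\sigma_i(w)\in\{u,v\}$, then $w$ and $wz$ have the same first $i$ segments, for every word $z$.
\end{enumerate}
Moreover, $\pi(w)\leq\pi(wz)$ for all words $w$ and $z$.
\end{lemma}

\begin{proof}
If $j\leq i$ and the first $j-1$ segments agree, then $\partial^{j-1}w'$ begins with $\sigma_j(w)$. A longer segment at this offset cannot lie in the common prefix, by the maximality of $\sigma_j(w)$. This proves (1). Part (2), the first case of (3), and the final assertion follow at once.

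Now let $\sigma_i(w)\in\{u,v\}$, and suppose that the segments of $w$ and $wz$ first differ at $j\leq i$. By (1), $\partial^{j-1}w$ is a proper prefix of $\sigma_j(wz)$, and hence of $u$ or $v$. It contains $\sigma_i(w)$, so it is heavy in the drifting case. Thus it is a segment, and so it is the last segment of $w$. Then $j=i$, and $u$ or $v$ is a proper prefix of a segment, which is impossible.
\end{proof}

\begin{lemma}
\label{lem:light}
In the drifting case, suppose that $h(w)=pgt$. Then $c_i(w)=i$ for $i\leq|p|$, and $c_{|p|+1}(w)>|p|+|g|$.
\end{lemma}

\begin{proof}
A segment of length greater than $k+1$ begins with $t$ or $gt$. In view of the position of the first heavy letter of $w$, it cannot occur at an offset less than $|p|$. The segment of $w$ at offset $|p|$ has length at least $|gt|>|g|+k$.
\end{proof}

\subsection{Flips}

\begin{definition}
Suppose that $\sigma_j(w)\in\{u,v\}$. The \emph{flip of $w$ at $j$} replaces this occurrence by the other side of the relation, giving a word $w'$. An index $i$ is a \emph{witness} for the flip if
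\begin{itemize}
\item $i=j$ and $\sigma_j(w)=v$; or
\item $i<j$ and a segment longer than $\sigma_i(w)$ occurs in $w'$ at offset $c_{i-1}(w)$.
\end{itemize}
A flip is \emph{improving} if it has a witness. A word is \emph{normal} if it has no improving flip.
\end{definition}

The improving flips of $\partial^dw$ correspond exactly to the flips of $w$ that have a witness greater than $d$. In particular, if $w$ is normal then so is $\partial^dw$.

\begin{lemma}
\label{lem:flip}
Let $w'$ be obtained from $w$ by a flip at $j$ with witness $i$. Then:
\begin{enumerate}
\item $j-i<m$;
\item $\pi(w)<\pi(w')$, and the first difference is at an index at most $i$;
\item for every word $z$, the word $w'z$ is obtained from $wz$ by a flip at $j$ with witness $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The words $w$ and $w'$ have the same first $c_{j-1}(w)+k$ letters. If $i<j$, the longer segment must reach beyond these, so
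\[
j-i\leq c_{j-1}(w)-c_{i-1}(w)<m.
\]
In this case the first $i$ segments of $w$ and $w'$ do not all agree, and (2) follows from Lemma~\ref{lem:parse}(1). If $i=j$, then either the first $j-1$ segments do not all agree and the same lemma applies, or they do agree and the $j$-th segment changes from $v$ to $u$. Part (3) follows from Lemma~\ref{lem:parse}(3).
\end{proof}

\subsection{Uniqueness}

Normality only involves single applications of the relation. The next lemma shows that it nevertheless controls all words equal to the given one.

\begin{lemma}
\label{lem:key}
Let $w$ be normal, with $|w|>k$ and $\sigma(w)\neq u$. If $w'=_Mw$, then $\sigma(w')$ is a prefix of $\sigma(w)$.
\end{lemma}

\begin{proof}
We use induction on $|w|$. Note that the conclusion forces all words equal to $w$ in $M$ to have the same first $k+1$ letters. In particular it excludes $w=_Muz$, since $uz=_Mvz$.

Put $s=\sigma(w)$. We first claim that no word $w'=_Mw$ begins with a segment $s'$ that has $s$ as a proper prefix. Suppose otherwise, and let $x$ be the letter that follows $s$ in $s'$.

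\smallskip
\emph{Case 1: $sx$ is a segment.} Write $s=s_0R$ with $|R|=k$, so that $w=s_0\,\partial w$ and $w'=s_0Rxy$ for some $y$. By Lemma~\ref{lem:cancel}, $\partial w=_MRxy$ and $|\partial w|>k$. The $(k+1)$-th letter of $\partial w$ is not $x$, by the maximality of $s$. Since $\partial w$ is normal, the induction hypothesis forces $\sigma(\partial w)=u$, and then $Rx=Pb$ by Lemma~\ref{lem:cancel}(2). The flip of $w$ at $2$ gives a word that begins with $s_0Pb=sx$. So $1$ is a witness for this flip, contradicting normality.

\smallskip
\emph{Case 2: $sx$ is not a segment.} Then we are in the drifting case, $s$ is light, and $s'$ is a heavy prefix of $u$ or $v$. So $h(w')$ is $t$ or $gt$. By (H), every word $f=_Mw$ satisfies $h(f)=g^it$ for some $i\geq0$, which we call the exponent of $f$. Let $n$ be the exponent of $w$. As $t$ and $gt$ are heavy segments and $s$ is light, $n\geq2$. Write $w=g^{n-1}w_1$ and put $d=(n-1)|g|$.

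Follow a derivation from $w$ to $w'$ as far as the first step that makes the exponent less than $n$. This step replaces an occurrence of $u$ at offset $d$. All earlier steps are applied to words of exponent at least $n$, and hence at offsets at least $d$. Deleting the first $d$ letters shows that $w_1=_Muz$ for some $z$.

By Lemma~\ref{lem:light}, the first $d$ segments of $w$ have length $k+1$, and $w_1=\partial^dw$. So $w_1$ is normal, and the induction hypothesis forces $\sigma(w_1)=u$. The flip of $w$ at $d+1$ gives a word beginning with $g^{n-1}t$. It contains the segment $gt$, of length greater than $k+1$, at offset $d-|g|$. So this flip is improving, again a contradiction.

\smallskip
This proves the claim. Now let $w'=_Mw$ be arbitrary. If its first $k+1$ letters differed from those of $w$, then by Lemma~\ref{lem:cancel} the word $w$ would begin with $Pa$ or $Pb$, and $w=_Muz=_Mvz$ for some $z$. Now $s\neq u$ by hypothesis and $s\neq v$ by normality, so $s$ would be a proper prefix of $u$ or $v$, contrary to the claim. Hence $s$ and $\sigma(w')$ have the same first $k+1$ letters, and one is a prefix of the other. By the claim, $\sigma(w')$ is a prefix of $s$.
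\end{proof}

\begin{proposition}
\label{prop:unique}
If $w$ and $w'$ are normal and $w=_Mw'$, then $w=w'$.
\end{proposition}

\begin{proof}
We use induction on $|w|$. By Lemma~\ref{lem:cancel}(1) we may assume that both words have length greater than $k$. If $\sigma(w)\neq u$, then $\sigma(w')$ is a prefix of $\sigma(w)$ by Lemma~\ref{lem:key}. Then $\sigma(w')\neq u$, since $u$ is not a proper prefix of a segment, and a second application of the lemma gives $\sigma(w)=\sigma(w')$. The same argument applies if $\sigma(w')\neq u$. Thus $\sigma(w)=\sigma(w')$ in every case. By Lemma~\ref{lem:cancel}(3), $\partial w=_M\partial w'$, and so $\partial w=\partial w'$ by induction.
\end{proof}

\begin{example}
\label{eg:basic}
Suppose that $|u|=|v|$ and $k=0$, and let $\omega$ be the length. Take a generator $[s]$ for each segment $s\neq v$, and let $[v]$ stand for $[u]$. Take the rule
\[
[s][s']\to[sx][y_1]\cdots[y_l]
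\]
whenever $x,y_1,\ldots,y_l$ are letters, $sx$ is a segment, and $s'=_Mxy_1\cdots y_l$. Each rule lengthens one generator, while preserving those to its left and the total length. So the system is noetherian. An irreducible word is the list of segments of a normal word, so the system is complete by Proposition~\ref{prop:unique}. For $\pres{a,b}{abba=baab}$ this uses the seven generators $a$, $ab$, $abb$, $b$, $ba$, $baa$, $abba$.
\end{example}

\section{From normal forms to a finite complete rewriting system}
\label{sec:system}

Example~\ref{eg:basic} does not carry over directly, for three reasons. Segments overlap when $k>0$. In the drifting case, a segment can depend on several of the letters that follow it. Finally, words may grow during rewriting. We deal with the first two points by grouping segments into long blocks, and with the third in Subsection~\ref{subsec:term}.

\subsection{Generators and rules}

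Put $K=2m$. A word $w$ \emph{splits} if it has at least $K$ segments and $|w|\geq c_K(w)+m$. By Lemma~\ref{lem:parse}(3),
\begin{equation}
\label{eq:stable}
\text{if $w$ splits, then every $wz$ splits, with the same first $K$ segments.}
\end{equation}
Every word of length at least $(K+1)m$ splits, and no word of length at most $m$ does. Hence the alphabet
\[
B=\{\,[x] : x\in A^+,\ x\text{ does not split}\,\}
\]
is finite, and it generates $M$ when $[x]$ represents the same element as $x$. We call its letters \emph{blocks}. The \emph{underlying word} of $[x_1]\cdots[x_r]$ is $x_1\cdots x_r$.

For $w\in A^*$, define $\blk{w}\in B^*$ as follows. Put $\blk{\varepsilon}=\varepsilon$, and $\blk{w}=[w]$ if $w$ is non-empty and does not split. If $w$ splits, write $w=xy$ with $|x|=c_K(w)$, and put
\[
\blk{w}=[x]\blk{y}.
\]
Here $x$ does not split, since otherwise \eqref{eq:stable} would give $c_K(w)=c_K(x)<|x|$. Note that $y=\partial^Kw$ and $|x|\geq K$.

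Let $\mathcal{R}$ consist of the following rules, for every $X\in B\cup B^2$ with underlying word $w$:
\begin{align}
X&\to\blk{w} &&\text{if $X\neq\blk{w}$;}\tag{R1}\\
X&\to\blk{w'} &&\text{if $w'$ is obtained from $w$ by an improving flip.}\tag{R2}
\end{align}
There are finitely many rules, and all of them hold in $M$.

\begin{lemma}
\label{lem:irred}
If $X\in B^*$ is irreducible and has underlying word $W$, then $X=\blk{W}$ and $W$ is normal.
\end{lemma}

\begin{proof}
Let $X=[x_1]\cdots[x_r]$. We use induction on $r$, the case $r\leq1$ being immediate. Let $r\geq2$. Since no rule (R1) applies, $x_1x_2$ splits and $c_K(x_1x_2)=|x_1|$. By \eqref{eq:stable}, $W$ splits and $\partial^KW=x_2\cdots x_r$. By induction, $X=\blk{W}$ and $\partial^KW$ is normal.

If $r=2$, then $W$ is normal because no rule (R2) applies. Let $r\geq3$, so that $|x_1x_2|=c_{2K}(W)$, and suppose that $W$ has a flip at $j$ with witness $i$. Since $\partial^KW$ is normal, $i\leq K$. So $j<K+m$ by Lemma~\ref{lem:flip}(1), and
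\[
|x_1x_2|\geq c_j(W)+(2K-j)>c_j(W)+m.
\]
By Lemma~\ref{lem:parse}(2), the first $j$ segments of $W$ are those of $x_1x_2$. The flip at $j$ turns $x_1x_2$ into a word of length greater than $c_{j-1}(W)+m$, which is long enough to contain any segment at offset $c_{i-1}(W)$. Hence $i$ is also a witness for the flip of $x_1x_2$ at $j$. So a rule (R2) applies to $[x_1][x_2]$, a contradiction.
\end{proof}

\subsection{Termination}
\label{subsec:term}

We show first that an infinite reduction must eventually leave a non-empty prefix behind.

\begin{lemma}
\label{lem:strip}
Suppose that $\mathcal{R}$ has an infinite reduction with underlying words $W_0,W_1,\ldots$. Then there are a non-empty word $x$ and an infinite reduction with underlying words $W'_0,W'_1,\ldots$ such that every $xW'_n$ is one of $W_0,W_1,\ldots$.
\end{lemma}

\begin{proof}
Let $\tau(w)$ consist of the first $K$ entries of $\pi(w)$. The \emph{front} of a non-empty word over $B$ is the underlying word of its first block, extended by the next $k$ letters (or by all the remaining letters, if there are fewer). A step that does not involve the first block preserves the front, by Lemma~\ref{lem:cancel}(1).

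Consider a step $XZ\to\blk{w'}Z$ that does involve the first block. Let $w$ be the underlying word of $X$, so that $w'=w$ for a rule (R1). Let $z$ consist of the first $k$ letters of the underlying word of $Z$ (or all of them, if there are fewer), and let $e$ and $e'$ be the fronts before and after the step. Then
\begin{equation}
\label{eq:mono}
\tau(e)\leq\tau(wz)\leq\tau(w'z)=\tau(e').
\end{equation}
The first inequality holds because $e$ is a prefix of $wz$, and the second follows from Lemma~\ref{lem:flip}. As for the equality, $e'=w'z$ if $w'$ does not split. If it does split, then $e'$ is the prefix covered by the first $K$ segments of $w'$, and we use \eqref{eq:stable} and Lemma~\ref{lem:parse}(2).

Since $\tau$ takes finitely many values, we may discard finitely many steps and assume that $\tau$ has the same value $T$ on all the fronts. Then equality holds throughout \eqref{eq:mono}. By Lemma~\ref{lem:flip}, in every step of type (R2) that involves the first block, all witnesses are greater than $K$.

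\smallskip
\emph{Case 1: $T$ has a zero entry.} In each step involving the first block, $wz$ has fewer than $K$ segments. So the rule is not of type (R2), and $w$ does not split. Such a step therefore merges the first two blocks into one. As $B$ is finite, this happens only finitely often. Afterwards the first block $[x]$ is never involved, and deleting it gives the required reduction.

\smallskip
\emph{Case 2: $T$ has no zero entry.} Ranks determine lengths, so $c_K$ has the same value $c>0$ on all words on which $\tau$ takes the value $T$. Every front has length at least $c+k$, so every first block has length at least $c$. A flip in a step involving the first block is at an index greater than $K$, and so preserves the first $c$ letters. Hence all the first blocks begin with the same word $x$ of length $c$.

Suppose that $\tau(xyz')=T$ for some words $y,z'$. By \eqref{eq:stable} and Lemma~\ref{lem:parse}(2), $xy$ splits if and only if $|y|\geq m$, and then $c_K(xy)=c$. Thus
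\begin{equation}
\label{eq:cases}
\blk{xy}=
\begin{cases}
[x]\blk{y} & \text{if }|y|\geq m,\\
[xy] & \text{if }|y|<m.
\end{cases}
\end{equation}
In particular, each first block is $[xy_1]$ for some $y_1$ with $|y_1|<m$. For a word $Y\in B^*$ beginning with such a block, obtain $Y^-\in B^*$ by replacing that block with $[y_1]$, or deleting it if $y_1=\varepsilon$. Apply this operation to every term of the reduction.

Steps that do not involve the first block remain steps. For the others, write $w=xy$ and $w'=xy'$. Then $X^-$ has at most two blocks and underlying word $y$, and $\blk{w'}^-=\blk{y'}$ by \eqref{eq:cases}. For a rule (R2), the witnesses exceed $K$, so $y'$ is obtained from $y=\partial^Kw$ by an improving flip. Thus $X^-\to\blk{y'}$ is again a rule (R2).

For a rule (R1), write $X=[xy_1][y_2]$. Then $X^-\to\blk{y}$ is again a rule (R1), unless $X^-=\blk{y}$. In that event $y_1=\varepsilon$, because a block of $\blk{y}$ other than the last has length at least $K$. By \eqref{eq:cases}, the original rule was then $[x][y_2]\to[xy_2]$. Such steps decrease the number of blocks, so only finitely many can occur consecutively. Omitting the resulting repetitions leaves the required infinite reduction.
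\end{proof}

For a balanced relation, we also need to know that the first heavy letter cannot be pushed arbitrarily far to the right.

\begin{lemma}
\label{lem:bounded}
Suppose that the relation is balanced. Along any reduction whose underlying words $W_0,W_1,\ldots$ are heavy, the lengths $|h(W_n)|$ are bounded.
\end{lemma}

\begin{proof}
Outside the drifting case, either $h(u)=h(v)$ or no word ends with both $h(u)$ and $h(v)$. By (H), $h(W_n)$ then takes at most two values.

Assume that we are in the drifting case. Consider a step of type (R2) in which the flipped occurrence contains the first heavy letter of the whole word. Call it \emph{advancing} if it replaces $v$ by $u$, and \emph{retreating} otherwise. By (H), advancing steps increase $|h(W_n)|$ by $|g|$, retreating steps decrease it by $|g|$, and all other steps preserve $h(W_n)$. It suffices to show that there is a retreating step between any two advancing steps.

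Call a word over $B$, with underlying word $W$, \emph{anchored} if $h(W)=pgt$ for some $p$ and no block begins at an offset in the set
\[
J=\{|p|+1,\ldots,|p|+|g|\}.
\]
Suppose that an advancing step uses the rule $X\to\blk{w'}$. Then $h(w')$ ends with the new occurrence of $gt$. The blocks of $\blk{w'}$ begin at offsets of the form $c_i(w')$ in $w'$, so by Lemma~\ref{lem:light} the step produces an anchored word.

Now take any step from an anchored word. We show that it is not advancing, and that the result is anchored unless the step is retreating. Let the rule be $X\to\blk{w'}$, let $w$ be the underlying word of $X$, and write $W=qwz$ accordingly. A block begins at offset $|q|$, so $|q|\notin J$.

Suppose that $|q|>|p|+|g|$. An occurrence of $u$ or $v$ containing the first heavy letter of $W$ has offset $|p|$ or $|p|+|g|$ respectively, so the step does not flip one. All new blocks begin at offsets beyond $J$, so the result is anchored.

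Suppose that $|q|\leq|p|$. By Lemma~\ref{lem:light}, no number $|q|+c_i(wz)$ lies in $J$. An advancing step would flip a segment $\sigma_j(w)=v$ with $|q|+c_{j-1}(w)=|p|+|g|$. This is impossible, since $c_{j-1}(w)=c_{j-1}(wz)$ by Lemma~\ref{lem:parse}(3). If the step is not retreating either, then $h(w'z)=h(wz)$, so no number $|q|+c_i(w'z)$ lies in $J$. By \eqref{eq:stable}, all the new blocks begin at offsets of this form. So the result is anchored.
\end{proof}

\begin{proposition}
\label{prop:noeth}
The system $\mathcal{R}$ is noetherian.
\end{proposition}

\begin{proof}
Suppose that there is an infinite reduction, with underlying words $W_0,W_1,\ldots$. If the relation is balanced, choose it so that $\omega(W_0)$ is least. Repeated use of Lemma~\ref{lem:strip} gives non-empty words $x_1,x_2,\ldots$ with the following property: for each $r$, some $W_n$ equals $x_1\cdots x_rV_r$, where $V_r$ underlies the first term of an infinite reduction. So the words $W_n$, which are all equal in $M$, have unbounded length. This is impossible if the presentation has finite classes.

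Hence the relation is balanced. The $W_n$ are heavy, since the relation cannot be applied to a light word. By the minimality of $\omega(W_0)$, every $x_r$ is light. So the lengths $|h(W_n)|$ are unbounded, contradicting Lemma~\ref{lem:bounded}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:irred} and Proposition~\ref{prop:unique}, distinct irreducible words represent distinct elements of $M$. Together with Proposition~\ref{prop:noeth}, this shows that $\mathcal{R}$ is a finite complete rewriting system for $M$.

To remove the left-hand sides of length one, let $B_0$ be the set of irreducible letters of $B$. For each reducible $X\in B_0^2$, take the rule that sends $X$ to its irreducible descendant, which lies in $B_0^*$. Each new rule is a non-empty sequence of old steps, so the new system is noetherian. It has the same irreducible words as $\mathcal{R}$, so it is complete and presents $M$. Every stage of the construction is effective.
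\end{proof}

\section{Homogeneous monoids with several relations}
\label{sec:more}

The notation of the preceding sections is no longer in force.

\subsection{A non-\fdt\ homogeneous monoid with two relations}

The \emph{derivation graph} of a presentation has the words as its vertices and the applications of relations as its edges. Attach a $2$-cell along each square formed by two applications to disjoint factors of a word. A finite presentation is \fdt\ if there is a finite set $\mathcal{C}$ of closed paths such that every component becomes simply connected when further $2$-cells are attached along all translates $p\cdot C\cdot q$, for $C\in\mathcal{C}$ and words $p,q$. This property depends only on the monoid, and every \fcrs\ monoid has it \cite{squier}. A non-\fdt\ homogeneous monoid with three relations is given in \cite[\S~3.4]{cgm}.

\begin{proposition}
\label{prop:two}
The homogeneous monoid
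\[
\pres{a,b,x,y}{xy=yx,\ yay=yby}
\]
is not \fdt, and hence is not \fcrs.
\end{proposition}

\begin{proof}
For $n\geq1$, the words
\[
y\,\alpha\,x^i\,y\,x^{n-i}\,\beta\,y\qquad(\alpha,\beta\in\{a,b\},\ 0\leq i\leq n)
\]
form a component $\Gamma_n$ of the derivation graph. Its edges move the middle $y$ by one place, change $\alpha$ when $i=0$, or change $\beta$ when $i=n$. So $\Gamma_n$ is a cycle of length $4(n+1)$. Every edge involves the middle $y$, so no squares are attached to it.

A translate $p\cdot C\cdot q$ in $\Gamma_n$ with $p\neq\varepsilon$ misses the edges that change $\alpha$, since these involve the first letter. One with $q\neq\varepsilon$ misses the edges that change $\beta$. Such translates are already null-homotopic in $\Gamma_n$. Hence $\mathcal{C}$ must contain a path in $\Gamma_n$ for every $n$, and cannot be finite.
\end{proof}

\subsection{A non-\fcrs\ free factor of an \fcrs\ monoid}

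Put $I=\{1,2,3\}$ and $A=\{a\}\cup\{b_j,c_j,d_j: j\in I\}$, and let
\[
N=\pres{A}{b_ja=ab_j\ (j\in I),\ \ c_jb_j=c_1b_1,\ \ b_jd_j=b_1d_1\ (j=2,3)}.
\]
Katsura and Kobayashi \cite[Proposition~3]{kk} proved that $N$ is not \fcrs; see also \cite[\S~3.3]{cgm}.

We let the orientation of each relation depend on the state of a finite automaton that reads the word from the left. The free factor $F_2$ is then used to record the three states. Passing from $n$ vertices to a free factor of rank $n-1$ is the device used by Pride and Wang \cite{pw1} for subgroups of index $n$.

Define a right action of $A^*$ on $I$ by
\[
i\cdot a=i,\qquad i\cdot c_j=j,\qquad i\cdot b_j=i\cdot d_j=1.
\]
For $i\in I$, let $\mathcal{R}_i$ consist of the rules
\begin{align*}
ab_i&\to b_ia &&\text{if } i\neq1,\\
b_ja&\to ab_j &&\text{if } j\neq i \text{ or } i=1,\\
c_jb_j&\to c_1b_1 &&\text{if } j\neq1,\\
b_jd_j&\to b_id_i &&\text{if } j\neq i.
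\end{align*}
All of these hold in $N$, and $\mathcal{R}_1$ is the set of defining relations. Call $w\in A^*$ \emph{$i$-reduced} if there is no factorization $w=p\ell q$ in which $\ell$ is a left-hand side in $\mathcal{R}_{i\cdot p}$.

\begin{lemma}
\label{lem:ireduced}
For each $i\in I$, two $i$-reduced words that are equal in $N$ are identical.
\end{lemma}

\begin{proof}
Cut a word before every letter $c_j$ and after every letter $d_j$. The pieces have the form $\gamma z\delta$, where $z\in\{a,b_1,b_2,b_3\}^*$, the word $\gamma$ is empty or some $c_j$, and $\delta$ is empty or some $d_j$. The relations act within pieces and preserve the positions of the cuts, so we may consider one piece at a time.

Let $n$ be the state at the start of $z$ when the whole word is read from state $i$. If $\gamma=c_j$, then $n=j$. If $\gamma$ is empty, then $n$ is $i$ for the first piece and $1$ for the others, whichever representative is chosen.

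Obtain $\beta$ from $z$ by deleting the letters $a$. In an $i$-reduced word, their positions are forced. They all come immediately after the first letter of $\beta$ if that letter is $b_n$ and $n\neq1$, and otherwise they all come at the start of $z$. So the piece is determined by its length and by $\gamma\beta\delta$. This description, with the last two families of rules, also shows that:
\begin{enumerate}
\item $\gamma\beta\delta$ does not begin with $c_jb_j$ for $j\neq1$;
\item if $\gamma\beta\delta$ ends with $b_jd_j$, then $j=n$ when $|\beta|=1$, and $j=1$ when $|\beta|\geq2$.
\end{enumerate}

For pieces that are equal in $N$, the words $\gamma\beta\delta$ are equivalent under the relations $c_jb_j=c_1b_1$ and $b_jd_j=b_1d_1$. It remains to see that each equivalence class has at most one member satisfying (1) and (2). This is clear if $\beta$ is empty, since no relation applies. If $|\beta|\geq2$, or if $\gamma$ or $\delta$ is empty, the relations at the two ends do not interact, and (1) and (2) determine the two ends separately. Otherwise, the classes with more than one member are
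\[
\{\,c_jb_jd_l,\ c_lb_jd_j : j\in I\,\}\qquad(l\in I).
\]
Here (2) excludes $c_lb_jd_j$ for $j\neq l$, and (1) excludes $c_jb_jd_l$ for $j\neq1$. Only $c_1b_1d_l$ remains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
For $x\in A$ and $i\in I$, take a letter $x^{(i)}$ with \emph{source} $i$ and \emph{target} $i\cdot x$. For distinct $i,j\in I$, take a letter $s_{ij}$ with source $i$ and target $j$, and let $s_{ii}$ denote the empty word. A \emph{path} is a word in which the target of each letter is the source of the next; the empty word counts as a path from any state to itself. For $w\in A^*$, let $w^{(i)}$ be the unique path with source $i$ obtained by adding superscripts to $w$. Let $\mathcal{S}$ be the finite system
\begin{align}
s_{ij}s_{jl}&\to s_{il} &&(i\neq j,\ j\neq l),\tag{S1}\\
s_{ij}x^{(j)}&\to x^{(i)}s_{i\cdot x,\,j\cdot x} &&(i\neq j,\ x\in A),\tag{S2}\\
\ell^{(i)}&\to r^{(i)}s_{i\cdot r,\,i\cdot\ell} &&(i\in I,\ (\ell\to r)\in\mathcal{R}_i).\tag{S3}
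\end{align}

\emph{The system is noetherian.} Order the letters $x^{(i)}$ linearly so that every rule (S3) decreases its first letter. This is possible: among letters with superscript $1$ put $a<b_1<b_2<b_3$; among those with superscript $i\neq1$ put $b_i<a<b_j$ for $j\neq i$; and always put $c_1<c_2<c_3$.

Associate with a word the tuple $(n_0,X_1,n_1,\ldots,X_q,n_q)$, where $X_1,\ldots,X_q$ are its letters of the form $x^{(i)}$ and the numbers count the letters $s_{ij}$ before, between and after them. Each rule preserves $q$, and decreases one entry without changing the earlier ones. The lexicographic order on tuples of fixed length is well-founded, so there is no infinite reduction.

\smallskip
\emph{The system is confluent.} The left-hand sides are paths, and so is every word formed by overlapping two of them. Rewriting a path gives a path with the same source and target. It also preserves the element of $N$ obtained by erasing the superscripts and the letters $s_{ij}$. An irreducible path from $i$ to $j$ has the form $w^{(i)}s_{i\cdot w,\,j}$ with $w$ an $i$-reduced word. By Lemma~\ref{lem:ireduced}, each path therefore has only one irreducible descendant. So all critical pairs resolve.

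\smallskip
\emph{The system presents $N*F_2$.} Let $L$ be the monoid it presents, let $t_2,t_3$ be a basis of $F_2$, and put $t_1=1$. The assignments
\[
x^{(i)}\mapsto t_i^{-1}\,x\,t_{i\cdot x},\qquad s_{ij}\mapsto t_i^{-1}t_j
\]
respect the rules, and define a homomorphism $\varphi:L\to N*F_2$. In the other direction, put
\[
\psi(x)=x^{(1)}s_{1\cdot x,\,1},\qquad \psi(t_j)=s_{1j},\qquad\psi(t_j^{-1})=s_{j1}.
\]
By (S1), $s_{1j}$ and $s_{j1}$ are mutually inverse in $L$. By (S1) and (S2), $\psi(w)=_Lw^{(1)}s_{1\cdot w,\,1}$ for all $w\in A^*$. The rules (S3) with $i=1$ then show that $\psi$ respects the defining relations of $N$. So $\psi$ defines a homomorphism $N*F_2\to L$.

Clearly $\varphi\psi$ fixes the generators of $N*F_2$. Finally, in $L$ we have $\psi\varphi(s_{ij})=s_{i1}s_{1j}=s_{ij}$ and
\[
\psi\varphi(x^{(i)})=s_{i1}\,x^{(1)}\,s_{1\cdot x,\,1}\,s_{1,\,i\cdot x}=x^{(i)}\,s_{i\cdot x,\,1\cdot x}\,s_{1\cdot x,\,i\cdot x}=x^{(i)}.
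\]
Hence $L\cong N*F_2$, and so $N*F_2$ is \fcrs.
\end{proof}

\begin{remark}
In \cite[Theorem~4.2]{cgm}, the result of \cite{pw2} on free factors is quoted with the absence of non-trivial left- or right-invertible elements assumed for one factor only, and with the conclusion drawn for both. Since $N$ has no such elements, Theorem~\ref{thm:free} shows that it does not hold in that form. The application in \cite{cgm} has two homogeneous factors and is unaffected.
\end{remark}

\begin{thebibliography}{99}

\bibitem{adian66}
S.~I. Adian, Defining relations and algorithmic problems for groups and semigroups, Trudy Mat. Inst. Steklov. 85 (1966).

\bibitem{adian76}
S.~I. Adian, On transformations of words in semigroups presented by a system of defining relations, Algebra i Logika 15 (1976) 611--621.

\bibitem{ao}
S.~I. Adian, G.~U. Oganesian, Problems of equality and divisibility in semigroups with a single defining relation, Mat. Zametki 41 (1987) 412--421.

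\bibitem{book}
R.~V. Book, F.~Otto, String-Rewriting Systems, Springer, 1993.

\bibitem{cgm}
A.~J. Cain, R.~D. Gray, A.~Malheiro, On finite complete rewriting systems, finite derivation type, and automaticity for homogeneous monoids, arXiv:1407.7428.

\bibitem{cm1}
A.~J. Cain, V.~Maltcev, Monoids $\mathrm{Mon}\langle a,b:a^\alpha b^\beta a^\gamma b^\delta=b\rangle$ admit finite complete rewriting systems, arXiv:1302.0982.

\bibitem{cm2}
A.~J. Cain, V.~Maltcev, Monoids $\mathrm{Mon}\langle a,b:a^\alpha b^\beta a^\gamma b^\delta a^\varepsilon b^\varphi=b\rangle$ admit finite complete rewriting systems, arXiv:1302.2819.

\bibitem{dg}
P.~Dehornoy, Y.~Guiraud, Quadratic normalization in monoids, Internat. J. Algebra Comput. 26 (2016) 935--972.

\bibitem{gl}
R.~D. Gray, M.~Linton, Finite complete rewriting systems for graphs of free groups with applications to free-by-cyclic, one-relator, and three-manifold groups, arXiv:2607.07496.

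\bibitem{gs}
R.~D. Gray, B.~Steinberg, A Lyndon's identity theorem for one-relator monoids, arXiv:1910.09914.

\bibitem{kn}
D.~Kapur, P.~Narendran, A finite Thue system with decidable word problem and without equivalent finite canonical system, Theoret. Comput. Sci. 35 (1985) 337--344.

\bibitem{kk}
M.~Katsura, Y.~Kobayashi, Constructing finitely presented monoids which have no finite complete presentation, Semigroup Forum 54 (1997) 292--302.

\bibitem{kfoury}
A.~Kfoury, String rewriting systems: brief introduction and sample of open problems, arXiv:2608.19397.

\bibitem{kobayashi}
Y.~Kobayashi, Finite homotopy bases of one-relator monoids, J. Algebra 229 (2000) 547--569.

\bibitem{nb}
C.-F. Nyberg-Brodda, The word problem for one-relation monoids: a survey, Semigroup Forum 103 (2021) 297--355.

\bibitem{otto}
F.~Otto, Modular properties of monoids and string-rewriting systems, in: Algebraic Engineering, World Scientific, 1999.

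\bibitem{pedersen}
J.~Pedersen, Morphocompletion for one-relation monoids, in: Rewriting Techniques and Applications, Lecture Notes in Comput. Sci. 355, Springer, 1989.

\bibitem{pw1}
S.~J. Pride, J.~Wang, Subgroups of finite index in groups with finite complete rewriting systems, Proc. Edinburgh Math. Soc. 43 (2000) 177--183.

\bibitem{pw2}
S.~J. Pride, J.~Wang, Rewriting systems, finiteness conditions and associated functions, in: Algorithmic Problems in Groups and Semigroups, Birkh\"auser, 2000.

\bibitem{squier}
C.~C. Squier, F.~Otto, Y.~Kobayashi, A finiteness condition for rewriting systems, Theoret. Comput. Sci. 131 (1994) 271--294.

\end{thebibliography}

\end{document}
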